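\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RR}{{\mathbb R}^2}
\newcommand{\Leb}{{\mathcal L}^2}
\newcommand{\diver}{{\rm div}\,}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Flows with a moving point singularity]{A short construction of the flow
of a vector field with a moving point singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Crippa, Lopes Filho, Miot and Nussenzveig Lopes proved that the sum of a planar
$BV$ vector field and the field of a moving point vortex has a unique regular
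Lagrangian flow, and that almost no trajectory meets the vortex. We give a short
proof which works with trajectories only. We truncate the vortex, apply
Ambrosio's theorem to the truncated fields, and paste the resulting flows
together. No partial differential equation is studied, and the higher
integrability assumed in the original theorem turns out to be unnecessary. In the
second part we use the same estimate on near collisions to improve the rate of
convergence of the smooth approximations of the flow.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a simple proof of the main theorem of Crippa,
Lopes Filho, Miot and Nussenzveig Lopes \cite{CLMN}. That theorem concerns the
ordinary differential equation
\begin{equation}\label{eq:ODE}
\frac{d}{dt}X(t,x)=b(t,X(t,x)),\quad t\in[0,T],\qquad X(0,x)=x\in\RR,
\end{equation}
when $b$ is the velocity of a fluid containing a point vortex. For non-smooth
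fields, \eqref{eq:ODE} is solved for almost every $x$ by the theory of DiPerna and
Lions \cite{DL}, in the Sobolev case, and of Ambrosio \cite{A04}, in the $BV$ case.
The field of a point vortex belongs to neither class.

\medskip

Throughout, the field has the form
\begin{equation}\label{eq:b}
b(t,x)=v(t,x)+K(x-z(t)),\qquad K(y)=\frac{y^\perp}{|y|^2},
\end{equation}
where $y^\perp=(-y_2,y_1)$ and $K(0)=0$. The curve $z:[0,T]\to\RR$ is given, and
$v$ is a Borel field such that
\begin{align*}
&(H_1)\quad \frac{v}{1+|x|}\in L^1([0,T],L^1(\RR))+L^1([0,T],L^\infty(\RR)),\\
&(H_2)\quad v\in L^1([0,T],BV_{\loc}(\RR)),\\
&(H_3)\quad \diver v\in L^1([0,T],L^\infty(\RR)).
\end{align*}
In \cite{CLMN} it is also assumed that $z$ is Lipschitz and that
\begin{equation*}
(H_4)\quad v\in L^\infty([0,T],L^q(\RR))\quad\text{for some }2<q\leq+\infty.
\end{equation*}

We use the same notion of flow as \cite{CLMN}. An \emph{integral curve} of a field
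$w$ is a curve $\gamma:[0,T]\to\RR$, absolutely continuous, with
$\dot\gamma(t)=w(t,\gamma(t))$ for a.e.\ $t$. Lebesgue measure is denoted by $\Leb$.

\begin{definition}[Regular Lagrangian flow]\label{def:flow}
A Borel map $X:[0,T]\times\RR\to\RR$ is a regular Lagrangian flow of $w$ if:

(i) for a.e.\ $x$, the curve $X(\cdot,x)$ is an integral curve of $w$ starting at $x$;

(ii) for each $R>0$ there is a constant $L_R$ such that
$$\Leb\big(\{x\in B_R:\ X(t,x)\in A\}\big)\leq L_R\,\Leb(A)$$
for all $t\in[0,T]$ and all Borel sets $A\subset\RR$.

If one constant $L$ serves for all $R$, we call it a \emph{global compression
constant}. Two flows are identified if, for a.e.\ $x$, their trajectories agree on
the whole of $[0,T]$.
\end{definition}

The following statement contains \cite[Theorem 1.2]{CLMN}. It does not require
$(H_4)$.

\begin{theorem}\label{thm:main}
Let $b$ be given by \eqref{eq:b}, where $v$ satisfies $(H_1)$--$(H_3)$ and $z$ is
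absolutely continuous. Then $b$ has a unique regular Lagrangian flow $X$. It has
the global compression constant $L=\exp\|\diver v\|_{L^1(L^\infty)}$, and for
a.e.\ $x\in\RR$
$$X(t,x)\neq z(t)\quad\text{for all }t\in[0,T].$$
\end{theorem}

The proof in \cite{CLMN} has three stages. A renormalization property is
established across the singular curve, following Lacave and Miot \cite{LM09}. The
resulting well-posedness of the continuity equation is transferred to
\eqref{eq:ODE} by Ambrosio's abstract theory. Collisions are then excluded by
cutting $[0,T]$ into short intervals and discarding the fast trajectories. Lacave
and Miot \cite{LM19} construct the flow in the same way for massive vortices. Miot
and Sharples \cite{MS} treat much more general singular sets. They also obtain the
flow through renormalization, and they exclude collisions by refining the
avoidance theorems of Aizenman \cite{Aiz} and of Robinson and Sharples \cite{RS},
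so that only the normal component of the field matters. For a Lipschitz curve in
the plane, their criterion requires this component to be in $L^q_{\loc}$ with $q>2$.

In Section \ref{sec:main} we dispense with the first two stages and reduce the
third to one inequality. We replace the vortex by a rigid rotation in a small
disc, which leaves the divergence unchanged and yields a field covered by
Ambrosio's theorem. Two observations then suffice. First, replacing some
trajectories of a flow by trajectories of another flow only adds the compression
constants. The uniqueness in Ambrosio's theorem therefore forces all the flows
involved to agree on trajectories which stay out of the disc. Second, a trajectory
which enters the disc has to cross an annulus, and the vortex does not help it to
do so. Few trajectories can therefore enter, and this single estimate gives
existence, uniqueness and the absence of collisions.

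These ideas have precedents. Smoothing a singularity and showing that few
trajectories notice the change is classical for point vortices; see D\"urr and
Pulvirenti \cite{DP}. Our Lemma \ref{lem:cross} is an avoidance estimate of
Aizenman's type \cite{Aiz,RS,MS}, and the orthogonality $K(y)\cdot y=0$ is already
the key fact in \cite{LM09,CLMN}. Lemma \ref{lem:paste} is a simple case of the
consistency of local flows, which Ambrosio, Colombo and Figalli
\cite[Lemma 4.2]{ACF} prove with measures on path space. What we add is the remark
that, for \eqref{eq:b}, pasting replaces both that local theory and the analysis
of the singular continuity equation. We also observe that the embedding of $BV$
in $L^2$ replaces $(H_4)$.

\medskip

The second result of \cite{CLMN} is an error estimate under the assumptions
\begin{align*}
&(H_1')\quad v\in L^\infty([0,T]\times\RR),\\
&(H_2')\quad \nabla v\in L^1([0,T],L^p(\RR))\quad\text{for some }1<p\leq+\infty,
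\end{align*}
together with $(H_3)$. In Section \ref{sec:approx} we recall the smooth
approximations $b^n$ of $b$ used there, with flows $X^n$. Writing $b^\infty=b$ and
$X^\infty=X$, we prove the following by the method of Crippa and De Lellis
\cite{CDL}, on which \cite{CLMN} also relies.

\begin{theorem}\label{thm:rate}
Assume $(H_1')$, $(H_2')$, $(H_3)$, and let $z$ be Lipschitz. Given $R>0$, set
$\widetilde R=R+2\|z\|_{L^\infty}+T(\|v\|_{L^\infty}+\|\dot z\|_{L^\infty})$.
If $n,m\in\N\cup\{\infty\}$, $0<\delta\leq e^{-3}$ and
$\|b^n-b^m\|_{L^1([0,T]\times B_{\widetilde R})}\leq\delta$, then
$$\int_{B_R}\sup_{t\in[0,T]}|X^n(t,x)-X^m(t,x)|\,dx
\leq C\,\frac{\ln|\ln\delta|}{|\ln\delta|}.$$
Here $C$ depends only on $R$, $T$, $p$, $\|v\|_{L^\infty}$,
$\|\nabla v\|_{L^1(L^p)}$, $\|\diver v\|_{L^1(L^\infty)}$ and
$\|z\|_{W^{1,\infty}}$. In particular $X^n\to X$ in $L^1_{\loc}(\RR,C([0,T]))$.
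\end{theorem}

The rate in \cite[Theorem 1.3]{CLMN} is $|\ln\delta|^{-1/3}$. That statement also
mentions uniform convergence of $X^n(\cdot,x)$ for a.e.\ $x$. Convergence in $L^1$
gives this along a subsequence, and we claim no more.

\medskip

Fields of the form \eqref{eq:b} come from the vortex-wave system of Marchioro and
Pulvirenti \cite{MP}, in which a vorticity $\omega$ and a point vortex move each
other:
\begin{equation}\label{eq:vw}
\partial_t\omega+\Big(v+\frac1{2\pi}K(\cdot-z)\Big)\cdot\nabla\omega=0,\qquad
v=\frac1{2\pi}K*\omega,\qquad \dot z=v(t,z).
\end{equation}
We return to it in Section \ref{sec:vw}, where we also allow several vortices,
possibly colliding with one another.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The only fact about flows that we quote is the standard theorem for fields
without a singular part, on whose theory the earlier proofs also rest.

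\begin{theorem}[Ambrosio \cite{A04}; see also \cite{A08,AC}]\label{thm:ambrosio}
A field $w$ satisfying $(H_1)$--$(H_3)$ has a regular Lagrangian flow with global
compression constant $\exp\|\diver w\|_{L^1(L^\infty)}$. Any two regular
Lagrangian flows of $w$ with global compression constants coincide.
\end{theorem}

\begin{lemma}[Pasting]\label{lem:paste}
Let $w$ satisfy $(H_1)$--$(H_3)$ and let $W$ be its flow from Theorem
\ref{thm:ambrosio}. Let $Y$ be a regular Lagrangian flow of any field, and let $E$
be a Borel set such that $Y(\cdot,x)$ is also an integral curve of $w$ for
a.e.\ $x\in E$. Then $Y(\cdot,x)=W(\cdot,x)$ for a.e.\ $x\in E$.
\end{lemma}

\begin{proof}
We may assume that $E\subset B_R$. Put $Z(\cdot,x)=Y(\cdot,x)$ for $x\in E$ and
$Z(\cdot,x)=W(\cdot,x)$ for $x\notin E$. Then $Z$ is a regular Lagrangian flow of
$w$, and a global compression constant for it is the sum of that of $W$ and the
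constant $L_R$ of $Y$. By Theorem \ref{thm:ambrosio}, $Z=W$.
\end{proof}

After changing a flow $Y$ on a null set of initial points, all its trajectories
are continuous. Its distance of closest approach to the vortex,
$$d_Y(x)=\min_{t\in[0,T]}|Y(t,x)-z(t)|,$$
is then a Borel function. For a field $w$ and $\eps>0$ we set
$$\sigma_w(\eps)=\frac1\eps\int_0^T\int_{B(z(t),2\eps)}
\big(|w(t,y)|+|\dot z(t)|\big)\,dy\,dt.$$

\begin{lemma}[Crossing]\label{lem:cross}
Let $w,h$ be Borel fields with $h(t,y)\cdot(y-z(t))=0$ everywhere, and let $Y$ be a
regular Lagrangian flow of $w+h$, with constants $L_R$. Then for all $R,\eps>0$
$$\Leb\big(\{x\in B_R:\ d_Y(x)<\eps\}\big)\leq4\pi\eps^2+L_R\,\sigma_w(\eps).$$
\end{lemma}

\begin{proof}
Along an integral curve $Y(\cdot,x)$, the function $r(t)=|Y(t,x)-z(t)|$ is
absolutely continuous. Since $h$ is orthogonal to $Y-z$,
\begin{equation}\label{eq:radial}
|\dot r(t)|\leq|w(t,Y(t,x))|+|\dot z(t)|\quad\text{for a.e.\ }t.
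\end{equation}
The points of $B(z(0),2\eps)$ account for the term $4\pi\eps^2$. For any other $x$
with $d_Y(x)<\eps$, the function $r$ has to go down from $2\eps$ to $\eps$, so that
$$\eps\leq\int_0^T\big(|w(t,Y(t,x))|+|\dot z(t)|\big)\,
\mathbf 1_{\{|Y(t,x)-z(t)|<2\eps\}}\,dt.$$
By Fubini's theorem and Definition \ref{def:flow} (ii), the integral of the
right-hand side over $x\in B_R$ is at most $L_R\,\eps\,\sigma_w(\eps)$. Chebyshev's
inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the plane, $BV$ of a disc embeds in $L^2$, so $(H_2)$ gives
$v\in L^1([0,T],L^2_{\loc})$. As $z$ is bounded, the Cauchy--Schwarz inequality and
dominated convergence yield
\begin{equation}\label{eq:sigma}
\sigma_v(\eps)\leq2\sqrt\pi\int_0^T\|v(t)\|_{L^2(B(z(t),2\eps))}\,dt
+4\pi\eps\|\dot z\|_{L^1}\longrightarrow0\quad\text{as }\eps\to0.
\end{equation}
For $n\geq1$ let
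$$b_n(t,x)=v(t,x)+K_n(x-z(t)),\qquad K_n(y)=\frac{y^\perp}{\max(|y|,1/n)^2}.$$
The kernel $K_n$ is bounded, Lipschitz and divergence free. Hence Theorem
\ref{thm:ambrosio} gives a flow $X_n$ of $b_n$ with the global compression constant
$L=\exp\|\diver v\|_{L^1(L^\infty)}$, independent of $n$. Note that $b_m=b$ on
$\{|x-z(t)|\geq1/n\}$ for all $m\geq n$.

\smallskip

\emph{Existence and absence of collisions.} Let $G_n=\{d_{X_n}\geq1/n\}$. For
a.e.\ $x\in G_n$, the curve $X_n(\cdot,x)$ is an integral curve of $b$ and of every
$b_m$ with $m\geq n$. By Lemma \ref{lem:paste}, after discarding one null set,
$$X_m(\cdot,x)=X_n(\cdot,x)\quad\text{for all }x\in G_n\text{ and }m\geq n.$$
In particular the sets $G_n$ increase. Their union has full measure, because Lemma
\ref{lem:cross} and \eqref{eq:sigma} give, for every $R$,
$$\Leb(B_R\setminus G_n)\leq4\pi n^{-2}+L\,\sigma_v(1/n)\longrightarrow0.$$
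Define $X(\cdot,x)=X_n(\cdot,x)$ for $x\in G_n$, and $X(t,x)=x$ on the remaining
null set. Almost every trajectory of $X$ is an integral curve of $b$ which stays at
a positive distance from the vortex. Moreover, for every $t$ and every Borel set $A$,
$$\Leb\big(\{x:\ X(t,x)\in A\}\big)
=\lim_{n\to\infty}\Leb\big(\{x\in G_n:\ X_n(t,x)\in A\}\big)\leq L\,\Leb(A).$$

\emph{Uniqueness.} Let $Y$ be any regular Lagrangian flow of $b$. By Lemma
\ref{lem:cross} and \eqref{eq:sigma}, $d_Y>0$ almost everywhere. For a.e.\ $x$ in
$\{d_Y\geq1/n\}$, the curve $Y(\cdot,x)$ is an integral curve of $b_n$, so it equals
$X_n(\cdot,x)$ by Lemma \ref{lem:paste}. Such an $x$ then lies in $G_n$, whence
$Y(\cdot,x)=X(\cdot,x)$. Since $n$ is arbitrary, $Y=X$.
\end{proof}

\begin{remark}
Under $(H_4)$, H\"older's inequality gives $\sigma_v(\eps)\leq C\eps^{1-2/q}$ for
$\eps<1$. Lemma \ref{lem:cross} then becomes
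$\Leb(\{x\in B_R: d_X(x)<\eps\})\leq C\eps^{1-2/q}$, which is the quantitative bound
of \cite[Proposition 2.3]{CLMN}.
\end{remark}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:approx}

Let $\rho_n$ be standard mollifiers in space. The approximation of \cite{CLMN} is
$$b^n(t,x)=v^n(t,x)+K^n(x-z(t)),\qquad v^n=\rho_n*v,\qquad
K^n(y)=\frac{y^\perp}{|y|^2+n^{-2}}.$$
We also put $v^\infty=v$ and $K^\infty=K$. Clearly $b^n\to b$ in
$L^1_{\loc}([0,T]\times\RR)$. All the flows $X^n$ have the global compression
constant $L$. For finite $n$ this is Liouville's formula. For $n=\infty$ it is
Theorem \ref{thm:main}, which applies because $(H_1')$ and $(H_2')$ imply $(H_1)$
and $(H_2)$. By \eqref{eq:radial}, trajectories starting in $B_R$ remain in
$B_{\widetilde R}$.

Fix $n,m,\delta$ as in the theorem, let $0<\eps<1$, and set
$$D(x)=\sup_{t\in[0,T]}|X^n(t,x)-X^m(t,x)|,\qquad
G=B_R\cap\{d_{X^n}\geq\eps\}\cap\{d_{X^m}\geq\eps\}.$$
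Since $|v^n|,|v^m|\leq\|v\|_{L^\infty}$, Lemma \ref{lem:cross} gives
$\Leb(B_R\setminus G)\leq C\eps$.

\begin{lemma}\label{lem:log}
We have $\displaystyle\int_G\ln\Big(1+\frac{D(x)}\delta\Big)\,dx\leq C(1+|\ln\eps|)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rate} from Lemma \ref{lem:log}]
Where $D>\sqrt\delta$, the integrand in the lemma is at least $\frac12|\ln\delta|$.
As $D\leq2\widetilde R$ on $B_R$, Chebyshev's inequality gives
$$\int_{B_R}D\,dx\leq C\Big(\sqrt\delta+\eps+\frac{1+|\ln\eps|}{|\ln\delta|}\Big).$$
Choose $\eps=1/|\ln\delta|$. The convergence of $X^n$ to $X$ is the case $m=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:log}]
For $y,y'\neq0$, consider the points $\xi=(y,1/m)$ and $\xi'=(y',1/m)$ of $\R^3$. Up
to a rotation, $K^m(y)$ is the planar projection of $\xi/|\xi|^2$. Therefore
$$|K^m(y)-K^m(y')|\leq\Big|\frac\xi{|\xi|^2}-\frac{\xi'}{|\xi'|^2}\Big|
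=\frac{|y-y'|}{|\xi|\,|\xi'|}\leq|y-y'|\big(|y|^{-2}+|y'|^{-2}\big).$$
Let $M$ be the Hardy--Littlewood maximal operator, which is bounded on $L^p$. A
Sobolev function $f$ satisfies
$|f(y)-f(y')|\leq c\,|y-y'|\,(M|\nabla f|(y)+M|\nabla f|(y'))$ at its Lebesgue
points, with $c$ universal (see \cite[Lemma A.3]{CDL}). Hence, for $(t,y)$ and
$(t,y')$ outside a null subset of $[0,T]\times\RR$,
$$|b^m(t,y)-b^m(t,y')|\leq|y-y'|\,\big(g(t,y)+g(t,y')\big),$$
where $g(t,y)=c\,M|\nabla v^m|(t,y)+|y-z(t)|^{-2}$. By bounded compression, almost
every trajectory spends zero time in that null set. Differentiating
$\ln(1+|X^n-X^m|/\delta)$ in time, we obtain for a.e.\ $x$
$$\ln\Big(1+\frac{D(x)}\delta\Big)\leq\int_0^T
\Big(\frac{|b^n-b^m|(t,X^n)}\delta+g(t,X^n)+g(t,X^m)\Big)\,dt.$$
For $x\in G$ both trajectories lie in $B_{\widetilde R}\setminus B(z(t),\eps)$ at
time $t$. The integral of the right-hand side over $G$ is thus at most
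$$L+2L\int_0^T\int_{B_{\widetilde R}\setminus B(z(t),\eps)}g\,dy\,dt
\leq L+C\|\nabla v\|_{L^1(L^p)}+C(1+|\ln\eps|).\qedhere$$
\end{proof}

\section{The vortex-wave system and several vortices}\label{sec:vw}

Lopes Filho, Miot and Nussenzveig Lopes \cite{LMN} constructed weak solutions of
\eqref{eq:vw} with $\omega\in L^\infty(L^1\cap L^p)$, $2<p<\infty$. For these, $v$ is
bounded and divergence free, $\nabla v\in L^\infty(L^p)$, and $z$ is Lipschitz. A
constant factor in front of $K$ plays no role in our proofs, so Theorems
\ref{thm:main} and \ref{thm:rate} apply. That $\omega$ is transported by the flow is
deduced in \cite[Section 4]{CLMN} from uniqueness for the linear equation, a
separate result which we have neither used nor reproved.

\medskip

It is noted in \cite{CLMN} that the construction of the flow extends to
$$b(t,x)=v(t,x)+\sum_{i=1}^N a_iK(x-z_i(t)),\qquad a_i\in\R,$$
provided the vortices remain apart. In fact Theorem \ref{thm:main} holds for
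arbitrary absolutely continuous curves $z_1,\dots,z_N$. To see this, truncate every
kernel as in Section \ref{sec:main}, and apply Lemma \ref{lem:cross} to each curve
$z=z_i$. At time $t$, put into $h$ the vortices with $z_j(t)=z_i(t)$, and put the
others into $w$ together with $v$. Since $|K_n|\leq|K|$, the vortex $j$ adds to
$\sigma_w(\eps)$ at most
$$|a_j|\int_{\{t:\ z_j(t)\neq z_i(t)\}}
\bigg(\frac1\eps\int_{B(z_i(t),2\eps)}\frac{dy}{|y-z_j(t)|}\bigg)\,dt,$$
uniformly in the truncation. The bracket is at most $4\pi$, and it tends to $0$ with
$\eps$ at each time with $z_j(t)\neq z_i(t)$. By dominated convergence,
$\sigma_w(\eps)\to0$ uniformly in $n$. The proof of Theorem \ref{thm:main} now applies
unchanged, with $d_Y(x)=\min_{i,t}|Y(t,x)-z_i(t)|$.

\end{document}
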